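\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\T{\mathbb T}
\newcommand\F{\mathscr F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\kld}[2]{\mathbf d(#1\,\|\,#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the approximation bounds\\
for branching random walk Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The branching random walk is one of the simplest disordered systems on which
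sampling algorithms can be analysed. Ho and Maillard studied the algorithm that
descends a tree of depth $N$ in blocks of $M$ generations. Their main theorem
says that, for $\beta<\beta_c$, the Kullback--Leibler divergence between its
output and the Gibbs measure has size $O(N/M)$ and fluctuations $O(1)$ in every
$L^p$.

We give a short, self-contained proof under the same hypotheses. It uses the
inequalities of Jensen, H\"older and Minkowski, and needs no martingale
convergence theorem, no theorem on negative moments and no Rosenthal inequality.
It also shows that the fluctuation bound holds at and beyond the critical point,
as long as the partition function has finite mean.

\paragraph{Keywords:} branching random walk; Gibbs measure; Kullback--Leibler
divergence; Dekking--Host argument.

\paragraph{MSC2020 subject classifications:} 60J80, 82D30, 60K35.
\end{abstract}

\section{Introduction}\label{sec:intro}

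In a $d$-ary branching random walk, every particle is replaced at each generation
by $d$ children, placed at random around it on the real line. The Gibbs measure
at inverse temperature $\beta$ gives a particle $v$ of generation $N$, located at
$X_v$, a weight proportional to $e^{\beta X_v}$. There are $d^N$ such particles,
and one would like to sample from this measure while inspecting only a few of them.

Ho and Maillard \cite{HM22} showed that this can be done approximately when
$\beta$ is below the critical point $\beta_c$. Their algorithm draws a particle
from the Gibbs measure of generation $M$ and then starts afresh from that
particle. The present note gives a simpler proof of their main theorem, which
controls the error of this algorithm. The proof consists of one recursion and
three short estimates. Each estimate compares the partition functions of two
consecutive generations in two ways: by splitting the tree at its root, and by
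averaging over its last generation.

\subsection{Notation and main result}\label{sec:notation}

Fix $d\ge2$. Let $\T$ be the tree of finite words on $\{1,\dots,d\}$, with root
$\varnothing$, and write $|v|$ for the length of $v$. Attach to the vertices
$v\in\T$ independent copies $(Y_{v1},\dots,Y_{vd})$ of a random vector in
$\R^d$, whose coordinates may be dependent and may have different laws. The
branching random walk is given by $X_\varnothing=0$ and $X_{vi}=X_v+Y_{vi}$.
Put $\F_n=\sigma(X_v:|v|\le n)$.

A superscript $u$ on a quantity means that it is computed from the walk
$(X_{uw}-X_u)_{w\in\T}$. As $u$ ranges over generation $n$, these walks are
independent copies of the original one and are independent of $\F_n$. This is the
\emph{branching property}.

\paragraph{Gibbs measures.}
Let $\varphi(\beta)=\log\E\sum_{i=1}^d e^{\beta Y_i}$. This convex function is
finite on an interval $\mathcal D(\varphi)$ and smooth on its interior
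$\mathcal D(\varphi)^\circ$. The only standing hypothesis is that of \cite{HM22}.

\begin{assumption}\label{assump}
$0\in\mathcal D(\varphi)^\circ$.
\end{assumption}

The critical point is
$\beta_c=\sup\{\beta\in\mathcal D(\varphi)^\circ:\beta\varphi'(\beta)<\varphi(\beta)\}$,
so that $[0,\beta_c)\subset\mathcal D(\varphi)^\circ$. From now on we fix
$\beta\in\mathcal D(\varphi)$ and omit it from the notation. Set
\begin{equation}\label{eq:gibbs}
A_v=e^{\beta X_v-\varphi(\beta)|v|},\qquad
W_n=\sum_{|v|=n}A_v,\qquad
\mu_n(u)=\frac{A_u\,W^u_{n-|u|}}{W_n}\quad(|u|\le n).
\end{equation}
Then $(W_n)_{n\ge0}$ is a positive martingale of mean one. On generation $n$,
$\mu_n$ is the Gibbs measure. For $|u|<n$, the number $\mu_n(u)$ is the mass that
this measure gives to the descendants of $u$.

\paragraph{The algorithm.}
Fix a block length $M\ge1$ and start from $v=\varnothing$. As long as $|v|<N$,
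draw a word $w$ of length $m=\min(M,N-|v|)$ from $\mu^v_m$ and move to $vw$. Let
$\nu_N$ be the law of the final vertex given the walk; it is called
$\mu_{\beta,M,N}$ in \cite{HM22}. Thus $\nu_N=\mu_N$ for $0\le N<M$, while for
$N\ge M$,
\begin{equation}\label{eq:nu}
\nu_N(uw)=\mu_M(u)\,\nu^u_{N-M}(w),\qquad |u|=M,\quad |w|=N-M.
\end{equation}
The error of the algorithm is the Kullback--Leibler divergence
\[
D_N=\kld{\nu_N}{\mu_N}=\sum_{|v|=N}\nu_N(v)\log\frac{\nu_N(v)}{\mu_N(v)}\ \ge 0.
\]

\paragraph{Main result.}
For $\beta\in[0,\beta_c)$, the next statement is the main theorem of \cite{HM22}.

\begin{theorem}[Approximation bounds]\label{thm:main}
Let $p\ge1$ and $\beta\in\mathcal D(\varphi)$. There is a finite constant $C$,
depending only on $p$, $\beta$ and the law of $(Y_1,\dots,Y_d)$, such that for all
integers $1\le M\le N$,
\begin{equation}\label{eq:fluct}
\norm{D_N-\E D_N}_p\le C,
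\end{equation}
and, if $\beta\in[0,\beta_c)$,
\begin{equation}\label{eq:size}
\norm{D_N}_p\le C\left\lfloor\frac NM\right\rfloor.
\end{equation}
\end{theorem}

The algorithm inspects at most $\lceil N/M\rceil d^M$ positions. For
$\beta\in[0,\beta_c)$, taking $M\to\infty$ with $M=O(\log N)$ therefore gives a
polynomial running time and an error $o(N)$ in every $L^p$.

\subsection{Related work}\label{sec:related}

The sampling problem was posed by Addario-Berry and Maillard \cite{ABM20} for the
continuous random energy model (CREM). The proof of the approximation bounds in
\cite{HM22} writes $D_N$ as a weighted sum of divergences on subtrees. These are
bounded by means of the convergence theorem for $W_n$ \cite{KP76,Biggins77} and
Liu's theorem on negative moments \cite{Liu01}. The fluctuations are then treated
level by level, using Rosenthal's inequality \cite{Rosenthal70} and an estimate of
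$\E\sum_u\mu_M(u)^2$ with separate arguments for small and large $M$. None of these
ingredients is used below. The same paper contains a separate hardness theorem for
$\beta>\beta_c$, which we do not revisit.

The closest later work is that of Ho \cite{Ho23}, who analysed the same algorithm
on the CREM. He gave a shorter decomposition of $D_N$, in terms of the free
energies of the blocks. In that Gaussian, time-inhomogeneous setting, he bounded
the fluctuations by $O(N/\sqrt M)$ at every temperature. Our
Lemma~\ref{lem:recursion} is a recursive form of his decomposition, and the formula
\eqref{eq:mean} for the mean also appears in \cite[Section~2]{Ho23}. Lee and Wu
\cite{LW24} obtained total variation guarantees for two other algorithms on the
high-temperature CREM.

Our estimates adapt classical ideas. Lemma~\ref{lem:tails} applies to small powers
of $W_n$ the argument by which Dekking and Host \cite{DH91} proved tightness of the
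extremal position. It takes the place of Liu's theorem. (For limit laws of the
rescaled $W_n$ when $\beta\ge\beta_c$, see \cite{AS14,Madaule17}.)
Lemma~\ref{lem:mean} is a variant of Kahane's non-degeneracy argument \cite{KP76},
an account of which is given in \cite{Heurteaux14}. Treating a random weighted
average as a contraction on centered variables goes back to R\"osler
\cite{Roesler92}. The point of Lemma~\ref{lem:contraction} is that Jensen's
inequality alone makes the contraction uniform in $M$, at any temperature.

\paragraph{Outline.}
Section~\ref{sec:decomp} contains the recursion, and Section~\ref{sec:Lp} the two
estimates on $\log W_n$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:open} lists two questions.

\section{A recursion for the Kullback--Leibler divergence}\label{sec:decomp}

It is convenient to work with $G_N=\log W_N-D_N$, which obeys a linear recursion.

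\begin{lemma}\label{lem:recursion}
We have $G_N=\log W_N$ for $0\le N<M$, and
\begin{equation}\label{eq:recursion}
G_N=\log W_M+\sum_{|u|=M}\mu_M(u)\,G^u_{N-M}\qquad\text{for }N\ge M.
\end{equation}
\end{lemma}

\begin{proof}
If $N<M$, then $D_N=0$. Let $N\ge M$. Since $\mu_N(v)=A_v/W_N$ for $|v|=N$,
\[
G_N=\sum_{|v|=N}\nu_N(v)\log\frac{A_v}{\nu_N(v)}.
\]
For $v=uw$ with $|u|=M$ we have $A_v=W_M\,\mu_M(u)A^u_w$. By \eqref{eq:nu}, the
logarithm above equals $\log W_M+\log\bigl(A^u_w/\nu^u_{N-M}(w)\bigr)$. Summing over
$w$ and then over $u$ gives \eqref{eq:recursion}.
\end{proof}

\section{Two bounds on the partition function}\label{sec:Lp}

Splitting at the root gives the first of the following relations. Jensen's
inequality for the martingale $(W_n)$ gives the second, whenever both sides are
finite:
\begin{gather}
W_{n+1}=\sum_{i=1}^d A_iW_n^i\ \ge\ B\max(W_n^1,W_n^2),
\qquad\text{where }B=\min(A_1,A_2),\label{eq:root}\\
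\E g(W_n)\le\E g(W_{n+1})\qquad\text{for convex }g:(0,\infty)\to\R.\label{eq:convex}
\end{gather}
By Assumption~\ref{assump}, $B^{-t}\le A_1^{-t}+A_2^{-t}$ is integrable for some
$t>0$. By dominated convergence, we may fix $s\in(0,1)$ such that
\begin{equation}\label{eq:s}
\E[B^{-s}]\le\tfrac54,\qquad\text{and hence}\qquad
\E[B^s]\ge1/\E[B^{-s}]\ge\tfrac45.
\end{equation}
Then \eqref{eq:root} gives $\E[W_n^{-s}]\le(5/4)^n<\infty$. As $\E B\le1/2$ and
$\E W_n=1$, both $\log B$ and $\log W_n$ are integrable. We write
\[
f_n=\E\log W_n,
\]
and note that $0=f_0\ge f_1\ge f_2\ge\cdots$ by \eqref{eq:convex}.

The first lemma says that $\log W_n$ stays close to its mean, whatever the
temperature.

\begin{lemma}\label{lem:tails}
For all $n\ge0$ and $t\in\{s,-s\}$, we have $\E[W_n^t]\le4e^{tf_n}$. Consequently,
\[
K_p:=\sup_{n\ge0}\norm{\log W_n-f_n}_p<\infty\qquad\text{for every }p\ge1.
\]
\end{lemma}

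\begin{proof}
Put $V_i=(W_n^i)^t$, $a=\E[W_n^t]$ and $\Delta=\E(V_1-V_2)_+$. The variables
$B,V_1,V_2$ are independent, so \eqref{eq:root}--\eqref{eq:s} give
\begin{align*}
a&\ge\E[W_{n+1}^t]\ge\tfrac45\,\E\max(V_1,V_2)=\tfrac45(a+\Delta)&&\text{if }t=s,\\
a&\le\E[W_{n+1}^t]\le\tfrac54\,\E\min(V_1,V_2)=\tfrac54(a-\Delta)&&\text{if }t=-s.
\end{align*}
In both cases $\Delta\le a/4$. Let $m$ be a median of $W_n$. The event
$\{V_2\le m^t\}$ has probability at least $1/2$ and is independent of $V_1$, so
\[
\Delta\ge\tfrac12\,\E(V_1-m^t)_+\ge\tfrac12(a-m^t).
\]
Hence $a\le2m^t$. Multiplying the bounds for the two signs of $t$, we get
$\E[W_n^t]\,\E[W_n^{-t}]\le4$. The first claim follows because
$\E[W_n^{-t}]\ge e^{-tf_n}$ by Jensen's inequality. It implies
$\E e^{s|\log W_n-f_n|}\le8$, and so the second.
\end{proof}

The second lemma bounds the mean. It is the only place where the condition
$\beta<\beta_c$ enters.

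\begin{lemma}\label{lem:mean}
If $\beta\in[0,\beta_c)$, then $\sup_{n\ge0}|f_n|<\infty$.
\end{lemma}

\begin{proof}
The function $b\mapsto\varphi(b)-b\varphi'(b)$ has derivative
$-b\varphi''(b)\le0$ for $b\ge0$. By the definition of $\beta_c$, therefore,
\[
h:=-\E\sum_{i=1}^dA_i\log A_i=\varphi(\beta)-\beta\varphi'(\beta)>0.
\]
For positive numbers $x_1,\dots,x_d$ with sum $x$, the inequalities
$\log y\le(y^s-1)/s$ and $x^s\le\sum_jx_j^s$ give
\[
x\log x-\sum_ix_i\log x_i=\sum_ix_i\log\frac{x}{x_i}
\le\frac1s\sum_{i\ne j}x_i^{1-s}x_j^s.
\]
Choose $x_i=A_iW_n^i$, so that $x=W_{n+1}$, and take expectations. All terms are
integrable: since $\beta\in\mathcal D(\varphi)^\circ$, each $A_v$ has a finite
moment of some order greater than one. The left side has mean
\[
\E[W_{n+1}\log W_{n+1}]-\E[W_n\log W_n]+h,
\]
which is at least $h$ by \eqref{eq:convex}. On the right side we use independence,
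the bounds $\E[A_i^{1-s}A_j^s]\le\E W_1=1$ and $\E[W_n^{1-s}]\le1$, and then
Lemma~\ref{lem:tails}. This yields
\[
h\le\frac{d^2}{s}\,\E[W_n^s]\le\frac{4d^2}{s}\,e^{sf_n}.
\]
So the nonpositive sequence $(f_n)$ is bounded below.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $L^p$ norms increase with $p$, we may assume that $p$ is an even integer.

\subsection{Proof of (\ref{eq:fluct})}

We first show that averaging against a Gibbs measure shrinks independent centered
variables by a fixed factor. As $\E\log B$ is finite and negative, the number
\[
r=\bigl(1-e^{p\,\E\log B}\bigr)^{1/p}
\]
lies in $(0,1)$. It does not depend on $M$.

\begin{lemma}\label{lem:contraction}
Let $M\ge1$, and let $(\xi_u)_{|u|=M}$ be independent copies of a centered
variable $\xi\in L^p$, independent of $\F_M$. Then
\[
\Bigl\lVert\sum_{|u|=M}\mu_M(u)\,\xi_u\Bigr\rVert_p\le r\,\norm{\xi}_p.
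\]
\end{lemma}

\begin{proof}
The $p$-th power of the left side is
\[
\sum_{|u_1|=\dots=|u_p|=M}\E[\mu_M(u_1)\cdots\mu_M(u_p)]\;\E[\xi_{u_1}\cdots\xi_{u_p}].
\]
The first factors are nonnegative weights with sum one. Each second factor is at
most $\norm{\xi}_p^p$, by H\"older's inequality. It vanishes when $u_1$ begins with
the letter $1$ and $u_2,\dots,u_p$ all begin with the letter $2$, because
$\xi_{u_1}$ is then independent of $(\xi_{u_2},\dots,\xi_{u_p})$. These tuples have
total weight $\E[\mu_M(1)\mu_M(2)^{p-1}]$. By \eqref{eq:gibbs},
\[
\E\log\mu_M(i)=\E\log A_i+f_{M-1}-f_M\ge\E\log B,\qquad i=1,2.
\]
By Jensen's inequality, that total weight is at least $e^{p\,\E\log B}=1-r^p$.
\end{proof}

Induction on \eqref{eq:recursion} shows that $G_N\in L^p$ for every $N$. Put
$\bar G_N=G_N-\E G_N$. For $N\ge M$, the variables $G^u_{N-M}$, $|u|=M$, are
independent copies of $G_{N-M}$, independent of $\F_M$. Since the weights
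$\mu_M(u)$ sum to one, \eqref{eq:recursion} splits into
\begin{equation}\label{eq:split}
\E G_N=f_M+\E G_{N-M},\qquad
\bar G_N=(\log W_M-f_M)+\sum_{|u|=M}\mu_M(u)\,\bar G^u_{N-M}.
\end{equation}
Lemmas~\ref{lem:tails} and~\ref{lem:contraction} now give
\[
\norm{\bar G_N}_p\le K_p\quad(N<M),\qquad
\norm{\bar G_N}_p\le K_p+r\,\norm{\bar G_{N-M}}_p\quad(N\ge M).
\]
By induction, $\norm{\bar G_N}_p\le K_p/(1-r)$ for all $N$. As
$D_N=\log W_N-G_N$, we conclude that
\[
\norm{D_N-\E D_N}_p\le K_p+\frac{K_p}{1-r}.
\]
The right side depends on neither $M$ nor $N$, which proves \eqref{eq:fluct}.\qed

\subsection{Proof of (\ref{eq:size})}

Write $N=kM+\ell$ with $k=\lfloor N/M\rfloor\ge1$ and $0\le\ell<M$. By
\eqref{eq:split}, $\E G_N=kf_M+f_\ell$. Since $f_N\le f_\ell$,
\begin{equation}\label{eq:mean}
0\le\E D_N=f_N-f_\ell-kf_M\le k\sup_{n\ge0}|f_n|.
\end{equation}
For $\beta\in[0,\beta_c)$ the supremum is finite by Lemma~\ref{lem:mean}. As
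$\norm{D_N}_p\le\E D_N+\norm{D_N-\E D_N}_p$ and $k\ge1$, the bound \eqref{eq:size}
follows from \eqref{eq:fluct}, after enlarging $C$.\qed

\begin{remark}
For $\beta\in[0,\beta_c)$, the proof shows that
$D_N-\lfloor N/M\rfloor\,|f_M|$ is bounded in every $L^p$, uniformly in $M\le N$.
Moreover $|f_M|\ge|f_1|>0$ unless $W_1=1$ almost surely. Outside this degenerate
case, the order $N/M$ in \eqref{eq:size} is therefore exact as $N/M\to\infty$.
\end{remark}

\section{Further questions}\label{sec:open}

\begin{enumerate}
\item The argument uses time-homogeneity, through the fact that $W^i_n$ and $W_n$
have the same law. For which covariance functions of the CREM can the fluctuation
bound $O(N/\sqrt M)$ of \cite{Ho23} be replaced by $O(1)$?
\item We have made no attempt to optimize the constant in \eqref{eq:fluct}. For
Gaussian increments, how fast does the best constant grow as $\beta\to\infty$?
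\end{enumerate}

\end{document}
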